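# Corner condensation of a two-dimensional Fermi gas by the non-Hermitian skin effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-Hermitian skin effect (NHSE) pushes single-particle eigenstates to a boundary, while Pauli exclusion resists crowding. A two-dimensional (2D) NHSE has been reported for fermions in a lossy Raman lattice, on the basis of single-particle evidence. Here we prove the effect for the Fermi gas itself, using the full continuum Hamiltonian of that lattice in a convex box at weak but fixed loss. In low-energy many-fermion eigenstates, all but a small fraction of the atoms gather at one corner when the density is small compared with the squared loss rate. At higher density the exclusion principle forbids this. The corner is selected by a complex saddle point of the lowest band. For the effective-mass model we also obtain the exact 2D density profile at every filling. The edge of the cloud is then an explicit image of the Fermi surface.

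Atom loss is described by a non-Hermitian Hamiltonian, whose eigenstates can accumulate at a boundary [2]. In 2D this skin effect has been tied to the area of the Bloch spectrum [3] and to the amoeba of the characteristic polynomial [4]. It was predicted for spin-orbit-coupled atoms with spin-dependent loss [5]. Zhao et al. [1] realized a 2D version with ¹⁷³Yb and measured spectral winding and a displacement of the cloud. Their corner skin modes were inferred from these data, from a discretized s-band model, and from an effective-mass approximation. Tao et al. [6] have since realized a 1D imaginary gauge potential for bosons in a box. Winding in both directions need not by itself produce corner modes [7].

Skin modes are far from orthogonal, so their densities cannot be added to give the density of a Fermi gas. In chains, Pauli exclusion produces a real-space Fermi surface [8], which has been seen on a quantum processor [9] and analysed by bosonization [10] and as a Coulomb gas [11]. These analyses rely on a gauge transformation to a Hermitian model. Corner accumulation in 2D has been simulated on a small cluster [12]. The lossy Raman lattice has infinitely many bands, is not separable, and cannot be made Hermitian by such a transformation. We know of no earlier proof of corner accumulation for it, even for one atom.

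Here, we prove that its many-fermion eigenstates condense at a corner, and we determine the order of the density at which this stops. No tight-binding or effective-mass approximation is made. We then solve the effective-mass model of Ref. [1] at arbitrary filling. Complete proofs are given in the Supplementary Information.

**Lossy Raman lattice in a box.** Let $\hbar=1$, and take the atomic mass to be $1/2$ and the lattice constant $\pi/k_0$ to be $1$. Up to a constant, the Hamiltonian of Ref. [1] is $H=H_0-i\Gamma P_\downarrow$, where $P_\downarrow=|{\downarrow}\rangle\langle{\downarrow}|$, $\Gamma=(\gamma_\downarrow-\gamma_\uparrow)/2>0$ and

$$
H_0=-\nabla^2+\sum_\sigma V_\sigma\cos^2(k_0y)|\sigma\rangle\langle\sigma|+m_z\sigma_z+\Big[M_0\cos(k_0y)e^{ik_2x-ik_1y}|{\downarrow}\rangle\langle{\uparrow}|+\text{h.c.}\Big].\tag{1}
$$

We take $M_0\neq0$ and $k_2>0$, and make one assumption.

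*(H) The lowest band of $H_0$ has a single minimum. The band is simple there, and its Hessian $m_*^{-1}$ is positive definite.*

Energies and quasi-momenta are measured from this minimum. For small $\Gamma$ the complex band $E(k)$ has a nearby saddle point $k_s$, defined by $\nabla E(k_s)=0$. Put $E_s=E(k_s)$ and define the skin vector $A=-\operatorname{Im}k_s$. Then (see Methods)

$$
A=\frac{\Gamma}{k_2}\Big(m_*-\frac12\Big)e_x+O(\Gamma^2),\qquad A_x>0 .\tag{2}
$$

In particular $|A|$ is of order $\Gamma$. In 1D the leading term is the gauge potential of Ref. [6].

Let $\Omega$ be a bounded convex domain, and let $H_L$ be $H$ on $\Omega_L=L\Omega$ with hard walls. Let $r_c$ maximize $A\cdot r$ on the closure of $\Omega_L$. The *depth* of a point is

$$h(r)=A\cdot(r_c-r)/|A|.$$

In a polygon, $r_c$ is a uniquely determined corner unless $A$ is normal to a side. For a rectangle aligned with the axes this holds at small $\Gamma$ whenever $(m_*)_{xy}\ne0$.

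**Many-fermion eigenstates.** Filling an $N$-dimensional invariant subspace of $H_L$ with noninteracting fermions gives a *Slater eigenstate*. Its energy $\mathcal E$ is the sum of the corresponding eigenvalues. Its one-body density matrix is the *orthogonal* projector $\Pi$ onto the subspace. Such a state is stationary in runs where no atom is lost.

We write $n=N/L^2$ and consider states with

$$
\operatorname{Re}(\mathcal E/N-E_s)\le\Lambda n .\tag{3}
$$

For fixed $\Lambda$, this allows an energy per atom of the order of the Fermi energy. The ground state is the Slater eigenstate with the least $\operatorname{Re}\mathcal E$.

**Corner condensation.** Our main result is the following.

**Theorem 1.** *Assume (H). There are positive constants $\Gamma_0,L_0,\theta,c,C$, depending only on $H_0$ and $\Omega$, such that the following hold for $0<\Gamma<\Gamma_0$ and $L\ge L_0$.*

*(a) Every eigenvalue $E$ of $H_L$ satisfies $|\operatorname{Im}(E-E_s)|\le C\Gamma\operatorname{Re}(E-E_s)$. For $1\le N\le cL^2$, the ground state satisfies (3) with $\Lambda=C$.*

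*(b) For each $\epsilon\in(0,1)$ and $\Lambda>0$ there is a constant $C_*$, independent of $\Gamma,L,N$, with the following property. Set*

$$
\ell=C_*L\left(\frac{\sqrt N+\log L}{|A|L}\right)^{\theta}.\tag{4}
$$

*In every Slater eigenstate satisfying (3), and for all $s\ge0$,*

$$
\operatorname{Prob}\big(\text{more than }\epsilon N\text{ atoms have depth}>\ell+s\big)\le Ne^{-2|A|s}.\tag{5}
$$

*(c) In such a state, any union $S$ of unit cells that holds at least $N/2$ atoms on average has area*

$$
|S|\ge \frac{cN}{\Gamma^2+\Lambda n}.\tag{6}
$$

The loss stays fixed as $L\to\infty$. It therefore far exceeds the level spacing, and perturbation theory for the eigenstates does not apply.

In this limit $\ell/L=C_*(\sqrt n/|A|)^\theta$. As $n/\Gamma^2\to0$, the gas occupies a vanishing fraction of the box, next to $r_c$. By (6), it occupies a finite fraction once $n\gtrsim\Gamma^2$. Thus **the gas condenses at the corner exactly in the regime $n\ll\Gamma^2$**.

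Taking $N$ fixed and $\epsilon<1/N$ shows that each of the $N$ lowest single-particle eigenstates is a corner skin mode. The sign $A_x>0$ agrees with the direction of accumulation observed in Ref. [1].

**Real-space Fermi surface.** The shape of the cloud can be computed for the low-energy model of Ref. [1],

$$
H_{\rm eff}=\frac{(-i\partial_x-iA_x)^2}{2m_x}+\frac{(-i\partial_y-iA_y)^2}{2m_y},
$$

on $[0,L_x]\times[0,L_y]$. Here we reflect the axes so that $A_x,A_y>0$ and the skin corner is the origin. Fill all levels below $E_F$. Let $\mathcal F$ be the Fermi sea $\{k_x^2/2m_x+k_y^2/2m_y\le E_F\}$ restricted to $k_x,k_y\ge0$.

**Theorem 2.** *As $L_x,L_y\to\infty$, the density at $(XL_x,YL_y)$ converges weakly to*

$$
\rho(X,Y)=\frac1{\pi^2}\int_{\mathcal F}w\Big(X;\frac{k_x}{A_x}\Big)\,w\Big(Y;\frac{k_y}{A_y}\Big)\,dk_x\,dk_y .\tag{7}
$$

*Here*

$$
w(X;\kappa)=\frac{\cos(\pi X/2)}{\sqrt{\tanh^2(\pi\kappa/2)-\sin^2(\pi X/2)}}
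$$

*where the radicand is positive, and $w=0$ elsewhere.*

The cloud therefore has a sharp edge. It is the image of the Fermi surface under

$$
k_x=\frac{2A_x}{\pi}\operatorname{artanh}\sin\frac{\pi X}{2},\qquad k_y=\frac{2A_y}{\pi}\operatorname{artanh}\sin\frac{\pi Y}{2}.\tag{8}
$$

For a dilute gas this map is linear. The cloud is then a quarter ellipse of area $\pi^2N/(A_xA_y)$. Its mean density is $A_xA_y/\pi^2$, independent of the atom number and of the masses. In this model the order of the bound (6) is attained.

**Conclusion.** We have shown that the 2D NHSE of the lossy Raman lattice survives Fermi statistics, as a condensation at one corner below a density of order $\Gamma^2$. For the effective-mass model, Eqs. (7) and (8) give the whole crossover to the dense gas.

Several questions remain open. Theorem 1 concerns hard walls and noninteracting atoms, whereas Ref. [1] used a harmonic trap. We have not estimated $\Gamma_0$ or checked (H) at the experimental parameters. At finite density, Theorem 1 locates the gas but not each individual eigenvector. Finally, our exponent $\theta$ is not optimized, and Theorem 2 suggests that the true value is $1$.

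## Methods

**Periodic form.** Remove a phase $e^{iK\cdot r}$ from the spin-down component, with $K=(k_2,k_0-k_1)$. Remove also the Bloch phase of the band minimum $k_*$. Then

$$H_0=(-i\nabla+k_*+KP_\downarrow)^2+W(y),$$

where $W$ is smooth and has period $1$. We regard $H_0$ as $\mathbb Z^2$-periodic. Its Bloch fibres $H_0(k)$, $k\in[-\pi,\pi]^2$, satisfy $H_0(k)\ge c|k|^2$. The kernel of $H_0(0)$ is spanned by one normalized spinor $u_0$.

**Skin vector.** Let $E_0(k)$ be the Hermitian band and $p(k)$ its spin-down population. Analytic perturbation theory gives $E=E_0-i\Gamma p+O(\Gamma^2)$ near $k=0$. By the implicit function theorem,

$$k_s=i\Gamma m_*\nabla p(0)+O(\Gamma^2),\qquad E_s=O(\Gamma),\qquad \operatorname{Re}E_s=O(\Gamma^2).$$

The Hellmann–Feynman theorem gives $\partial_{k_x}E_0=2(k_x+k_{*x})+2k_2p$. Differentiating once more gives $2k_2\nabla p=(m_*^{-1}-2)e_x$, which proves the formula in (2).

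For the sign, second-order perturbation theory gives

$$(m_*^{-1})_{xx}=2-8k_2^2\langle u',H_0(0)^{-1}u'\rangle,\qquad u'=(P_\downarrow-p(0))u_0 .$$

If $u'=0$, then $u_0$ has only one spin component. The eigenvalue equation for the other component then forces $M_0\cos(k_0y)u_0=0$, which is impossible. Hence $(m_*)_{xx}\ge1/(m_*^{-1})_{xx}>1/2$.

**Parameters that select a corner.** Take $V_\sigma=0$, $\Delta=-2m_z>0$ and $M_0$ small. Then (H) holds. In the momenta and energies of the uncoupled spin-up band, with $K_\pm=(k_2,-k_1\pm k_0)$,

$$
E_0(k)=|k|^2-\frac{M_0^2}{4}\sum_\pm\frac1{\Delta+|K_\pm|^2+2k\cdot K_\pm}+O(M_0^4).
$$

For large $\Delta$, the coefficient of $M_0^2$ in $(m_*^{-1})_{xy}$ is $4k_1k_2\Delta^{-3}(1+O(\Delta^{-1}))$. This is nonzero for a tilted Raman beam. Both (H) and $(m_*)_{xy}\ne0$ are open conditions, so they hold on a nonempty open set of lattice parameters.

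## Supplementary Information

### I. Proof of corner condensation

We first conjugate $H_L$ to the saddle point and control it uniformly in $L$ (subsections A–C). A determinant argument then shows that most directions in the occupied subspace are smooth and have weight in the interior (D). Such vectors cannot be too small near $r_c$ (E). Undoing the conjugation completes the proof (F).

Conjugating by an exponential Bloch wave is the factorization principle of homogenization theory [13]. The auxiliary variable in subsection E is the device of Lebeau and Robbiano [14]. Large-scale analyticity and propagation of smallness for scalar periodic equations are due to Armstrong, Kuusi and Smart [15]. We prove the versions needed here.

Constants $c,C$ depend only on $H_0$ and $\Omega$. Functions on $\Omega_L$ are extended by zero. We write $Q(f,g)=\langle f,H_0g\rangle$ and $Q(f)=Q(f,f)$, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm. Set

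$$\mathcal H=e^{-ik_s\cdot r}(H-E_s)e^{ik_s\cdot r}.$$

This is a periodic operator whose form differs from $Q$ by $O(\Gamma)$ on $H^1\times H^1$. Its Dirichlet realization $\mathcal H_L$ is similar to $H_L-E_s$, and we denote its eigenvalues by $\lambda_i$. Let $B>0$ be the Dirichlet realization of $H_0$.

#### A. The Pauli bound

The first lemma is of Lieb–Thirring type. Its proof uses an energy cutoff, as in Ref. [16].

**Lemma 1.** *If $\Pi$ is a finite-rank orthogonal projector with range in $H^1$, and $S$ is a union of cells, then*

$$(\operatorname{Tr}1_S\Pi)^2\le C|S|\operatorname{Tr}\Pi H_0 .$$

*Proof.* Let $P$ be the spectral projector of $H_0$ on $\mathbb R^2$ for the interval $[0,E]$. The integrated density of states is at most $CE$. This follows from (H) for small $E$, and from comparison with the Laplacian otherwise. Therefore

$$\operatorname{Tr}1_S\Pi\le2\|1_SP\|_2^2+2\|(1-P)\Pi\|_2^2\le CE|S|+2E^{-1}\operatorname{Tr}\Pi H_0 .$$

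Optimize over $E$. ∎

For a Slater eigenstate satisfying (3),

$$\operatorname{Tr}\Pi H_0=\operatorname{Re}\operatorname{Tr}\Pi H=\operatorname{Re}\mathcal E\le N(C\Gamma^2+\Lambda n).$$

Lemma 1 then proves part (c).

#### B. The box Hamiltonian at the saddle point

**Lemma 2.** *There are operators $G_1,G_2$ with $\|G_i-1\|\le C\Gamma$ on both $L^2(\Omega_L)$ and $H^1_0(\Omega_L)$, such that*

$$
|\langle G_2f,\mathcal HG_1g\rangle-Q(f,g)|\le C\Gamma\,Q(f)^{1/2}Q(g)^{1/2}\qquad(f,g\in H_0^1).\tag{S1}
$$

*Proof.* In a Bloch fibre write $f=au_0+f'$ with $f'\perp u_0$. Since $\nabla E_0(0)=0$, expanding in $k$ gives

$$c\|f'\|_{H^1}^2\le Q_k(f)+C|k|\,\|f\|\,\|f'\|_{H^1}.$$

Together with $Q_k(f)\ge c|k|^2\|f\|^2$, this yields

$$
|k|^2|a|^2+\|f'\|_{H^1}^2\le CQ_k(f).\tag{S2}
$$

Let $u_1$ and $u_2$ be null vectors of $\mathcal H(0)$ and $\mathcal H(0)^\dagger$. By perturbation theory and elliptic regularity, they can be chosen within $O(\Gamma)$ of $u_0$ in $C^1$. Define

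$$Z_if(r)=(u_i-u_0)(r)\int_{r+[0,1]^2}u_0^\dagger f .$$

These operators are periodic and have finite range. They have norm $O(\Gamma)$ from $L^2$ to $H^1$, and $(1+Z_i)u_0=u_i$.

Consider the fibre form

$$e_k(f,g)=\langle(1+Z_2(k))f,\mathcal H(k)(1+Z_1(k))g\rangle-Q_k(f,g).$$

It is $O(\Gamma)$ on $H^1\times H^1$, and so are its first two $k$-derivatives. At $k=0$ it vanishes if either argument is $u_0$. Moreover,

$$\nabla_ke_k(u_0,u_0)|_{k=0}=\langle u_2,u_1\rangle\nabla E(k_s)-\nabla E_0(0)=0 .$$

Taylor's formula and (S2) give $|e_k(f,g)|\le C\Gamma Q_k(f)^{1/2}Q_k(g)^{1/2}$. Integrating over $k$ proves (S1) on the plane, with $1+Z_i$ in place of $G_i$.

Now put $\chi=\min(1,\operatorname{dist}(r,\Omega_L^c))$ and $G_i=1+\chi Z_i$. Inserting $\chi$ changes the form by at most $C\Gamma\|f\|_{H^1(\Sigma)}\|g\|_{H^1(\Sigma)}$, where $\Sigma$ is the set within distance $5$ of the wall.

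By convexity, each cell meeting $\Sigma$ is carried outside $\Omega_L$ by a bounded number of unit translations $T_x^{\pm1}$ or $T_y^{\pm1}$. Since $f$ vanishes outside $\Omega_L$, telescoping and (S2) give

$$\|f\|_{H^1(\Sigma)}^2\le C\|(T_x-1)f\|_{H^1}^2+C\|(T_y-1)f\|_{H^1}^2\le CQ(f).$$

The same holds for $g$, which proves (S1). ∎

For small $\Gamma$ the $G_i$ are invertible on both spaces. By (S1), as forms,

$$G_2^\dagger(\mathcal H_L-z)G_1=(B+|z|)^{1/2}\Big[\frac{B-z}{B+|z|}+O(\Gamma)\Big](B+|z|)^{1/2}.$$

For $\mu>0$ we have $|\mu-z|\ge(\mu+|z|)\sin(|\arg z|/2)$. The bracket is therefore invertible when $|\arg z|\ge C\Gamma$, and also when $z=0$. This proves the first claim of part (a). In particular $|\lambda_i|\le2\operatorname{Re}\lambda_i$.

For $|\arg z|\ge\pi/4$ we obtain

$$
(\mathcal H_L-z)^{-1}=G_1(B+|z|)^{-1/2}X(z)(B+|z|)^{-1/2}G_2^\dagger,\qquad\|X(z)\|\le C,\tag{S3}
$$

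with $X(z)=1+O(\Gamma)$ for $z<0$. Thus $\|(\mathcal H_L-z)^{-1}\|\le C/|z|$, uniformly in $L$.

By the calculus of sectorial operators [17], $U(t)=e^{-t\sqrt{\mathcal H_L}}$ is a bounded analytic semigroup. Hence, for some $C_0\ge1$ independent of $L$,

$$
\|U(t)\|+t\|U'(t)\|+t^2\|\mathcal H_LU(t)\|\le C_0\qquad(t>0).\tag{S4}
$$

Finally, (S1) gives, for $v$ in the domain of $\mathcal H_L$,

$$
Q(G_1^{-1}v)\le C\|v\|\,\|\mathcal H_Lv\|.\tag{S5}
$$

#### C. Counting the low-lying eigenvalues

Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of $B$. Lemma 1 gives $\mu_i\ge ci/L^2$.

For a real function $F$ we have $Q(u_0F)=\int|u_0|^2|\nabla F|^2$. Choosing $i$ bumps on disjoint squares of side $cL/\sqrt i$ shows that $\mu_i\le Ci/L^2$ for $i\le cL^2$.

Put $R_0=(B+s)^{-1}$ and $R=(\mathcal H_L+s)^{-1}$. The two bounds give

$$\|R_0\|_2^2\le CL^2/s\quad(s>0),\qquad\|R_0\|_2^2\ge cL^2/s\quad(C/L^2\le s\le c).$$

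Equation (S3) and Hölder's inequality for Schatten norms give $\|R-R_0\|_2\le C\Gamma\|R_0\|_2$.

Weyl's inequality [18] states that $\sum|\lambda_i+s|^{-2}\le\|R\|_2^2$. Consequently at most $CL^2s$ eigenvalues satisfy $|\lambda_i|\le s$. Lidskii's theorem [18] gives, for $C/L^2\le s\le c$,

$$\Big|\sum_i(\lambda_i+s)^{-2}\Big|=|\operatorname{Tr}R^2|\ge cL^2/s .$$

By the upper count, the terms with $|\lambda_i|>\kappa s$ contribute at most $CL^2/(\kappa s)$. Every other term is at most $s^{-2}$ in modulus. For a large fixed $\kappa$, at least $cL^2s$ eigenvalues therefore satisfy $|\lambda_i|\le\kappa s$.

Taking $s=CN/L^2$ gives $N$ eigenvalues of modulus at most $C'n$. They belong to an $N$-dimensional invariant subspace. This completes part (a).

#### D. Most occupied directions are smooth and reach the interior

Fix a state satisfying (3), and put $\delta=\Lambda n$. Let $V=e^{-ik_s\cdot r}\operatorname{Ran}\Pi$, which is invariant under $\mathcal H_L$. Its eigenvalues satisfy $\sum|\lambda_i|\le2N\delta$, and hence $\sum\sqrt{|\lambda_i|}\le N\sqrt{2\delta}$. From now on, $C_*$ denotes constants that may also depend on $\epsilon$ and $\Lambda$.

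**Lemma 3.** *For each $t>0$ there is a subspace $V_t\subset V$ of codimension at most $\epsilon N$ in which every vector has the form*

$$v=U(t)\phi,\qquad\|\phi\|\le\big(C_0e^{t\sqrt{2\delta}}\big)^{1/\epsilon}\|v\|.$$

*Proof.* The singular values of $U(t)|_V$ are at most $C_0$. Their product is $|\det U(t)|_V|\ge e^{-tN\sqrt{2\delta}}$. So at most $\epsilon N$ of them are smaller than $(C_0e^{t\sqrt{2\delta}})^{-1/\epsilon}$. Take the span of the remaining left singular vectors. ∎

Apply the lemma with $t=\delta^{-1/2}$. By (S4) and (S5), every $g\in G_1^{-1}V_t$ satisfies $Q(g)\le C_*\delta\|g\|^2$.

Let $S$ be the union of the cells within distance $\eta_0L$ of the wall. We assume $\eta_0L\ge1$, which is checked in subsection F. Then $|S|\le C\eta_0L^2$.

Compress $1_S$ to $V_t$, and let $V'$ be spanned by the eigenvectors with eigenvalue above $1/2$. For small $\Gamma$, every $g\in G_1^{-1}V'$ satisfies $\|1_Sg\|\ge\|g\|/2$. Lemma 1, applied to the projector onto $G_1^{-1}V'$, gives

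$$\dim V'\le C_*\delta|S|\le C_*\eta_0N .$$

Fix $\eta_0=\eta_0(\epsilon,\Lambda)$ so small that this is at most $\epsilon N$.

Let $V_{\rm g}$ be the intersection of $V_t\ominus V'$ with the subspace of Lemma 3 for $t=L$. It has codimension at most $3\epsilon N$ in $V$. Write $v_j$ for the restriction of $v$ to the cell $j\in\mathbb Z^2$, translated to the unit square. Every unit vector $v\in V_{\rm g}$ satisfies

$$
\max_{j\notin S}\|v_j\|\ge c/L,\qquad v=U(L)\phi,\qquad\|\phi\|\le C_*e^{C_*\sqrt N}.\tag{S6}
$$

#### E. Propagation of smallness

Let $D$ be the forward difference in $j$ along either axis.

**Lemma 4.** *Let $v=U(L)\phi$ and $M=CL^2\|\phi\|$. Then $\|v\|\le M$. If the cell $j$ lies at distance $d\ge C$ from $\Omega_L^c$, then*

$$\|D^mv_j\|\le M(Cm/d)^m\qquad(1\le m\le d/4).$$

*Proof.* The function $u(t)=U(t)\phi$ solves $(-\partial_t^2+\mathcal H)u=0$ in $(0,\infty)\times\Omega_L$. By (S4) and ellipticity, $\|u\|_{H^1}+\|\partial_tu\|\le C\|\phi\|$ for $t\ge1$.

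Choose a cutoff $\vartheta(t,r)$ supported in $(1,2L)\times\Omega_L$, with bounded first and second derivatives. Let it equal $1$ except within distance $3$ of the boundary of $(0,2L)\times\Omega_L$. The source $J=(-\partial_t^2+\mathcal H)(\vartheta u)$ then satisfies

$$\sum_j\int\|J_j(t)\|\,dt\le CL^2\|\phi\|.$$

Its support is at distance at least $cd$ from the point $(L,j)$.

Fourier and Bloch transformation give $\vartheta u=\mathcal G*J$, with the operator-valued kernel

$$\mathcal G(Y)=\frac1{(2\pi)^3}\int e^{i\xi\cdot Y}\big(\omega^2+\mathcal H(k)\big)^{-1}d\xi,\qquad\xi=(\omega,k),\quad Y\in\mathbb R\times\mathbb Z^2 .$$

Here the fibres are realized with quasi-periodic boundary conditions on the cell, so the integrand is periodic in $k$.

Deform the contour to $\xi+ic_1\varrho\,Y/|Y|$, where $\varrho=\min(|\xi|,c_2)$. We claim that the inverse is bounded by $C|\xi|^{-2}$ throughout the deformation, if first $c_2$ and then $c_1$ and $\Gamma_0$ are chosen small.

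- For $|\xi|\le c_2$, the only small eigenvalue of $\mathcal H(k)$ is simple and equals $\frac12k\cdot(m_*^{-1}+O(\Gamma))k+O(|k|^3)$. Adding $\omega^2$ gives a number whose real part is at least $c|\xi|^2$.
- For $|\xi|\ge c_2$, we have $\omega^2+H_0(k)\ge c(1+\omega^2)$ on the real contour. The shift and the loss are small relatively bounded perturbations.

The bound $|\xi|^{-2}$ is integrable over $\mathbb R\times[-\pi,\pi]^2$. The boundary terms at $\xi=0$ and $\omega=\pm\infty$ vanish, so the deformation is allowed.

The symbol of $D$ is at most $C\varrho$ in modulus on the new contour. Hence

$$\|D^m\mathcal G(Y)\|\le C\sup_{\varrho>0}(C\varrho)^me^{-c_1\varrho|Y|}\le C(Cm/|Y|)^m .$$

Convolving with $J$ proves the lemma. ∎

**Lemma 5.** *Let $v$ and $M$ be as in Lemma 4. Consider a row or column of $a$ consecutive cells, extended by $a$ cells at each end. Suppose the extended row is at distance at least $Ca$ from $\Omega_L^c$. If $\|v_j\|\le\zeta M$ on the original row and $\zeta\ge e^{-a}$, then $\|v_j\|\le23\,\zeta^{1/5}M$ on the extended row.*

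*Proof.* We may assume $\zeta<1$. Put $m=\lceil\frac15\log(1/\zeta)\rceil\le a$. Interpolate $v_j$ at $m$ nodes of the original row, with spacing $\lfloor a/m\rfloor\ge a/2m$. On the extended row, the Lagrange basis polynomials have total modulus at most

$$(8m)^{m-1}/(m-1)!\le(8e)^m .$$

A divided difference of order $m$ at integer nodes is a convex combination of the values $D^mv_j/m!$ between those nodes. To see this, insert the missing integers $y$ one at a time, using

$$(x_m-x_0)\,v[x_0,\dots,x_m]=(x_m-y)\,v[x_1,\dots,x_m,y]+(y-x_0)\,v[x_0,\dots,x_{m-1},y].$$

By Lemma 4, the interpolation error is therefore at most

$$\frac{(2a)^m}{m!}M\Big(\frac{Cm}{d}\Big)^m\le e^{-m}M,$$

provided $d/a$ exceeds a fixed constant. Finally, $(8e)^m\zeta+e^{-m}\le23\,\zeta^{1/5}$. ∎

Applying Lemma 5 to rows and then to columns triples a square of cells. In doing so it replaces $\zeta$ by at most $50\,\zeta^{1/25}$.

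#### F. Completion of the proof

Fix a disc in $\Omega$, with centre $o$ and radius $r_0$. By convexity, $\Omega_L$ contains the disc of radius $\sigma r_0L$ about $r_c+\sigma(Lo-r_c)$, for every $0<\sigma\le1$.

Let $\eta\le\eta_0$. Start from a square of side $c\eta L$ centred at the point with $\sigma=\eta$. Each tripling lets us increase both $\sigma$ and the side by a fixed factor. After $C\log(1/\eta)$ steps we reach $Lo$. A further $C_*$ steps, with squares of side $c\eta_0L$, reach any cell outside $S$. All the squares have side at least $a_0=c_3\eta L$, where $c_3$ is independent of $\epsilon$ and $\Lambda$.

Take a unit vector $v\in V_{\rm g}$. Let $\zeta_0$ be the larger of $e^{-a_0}$ and the maximum of $\|v_j\|/M$ over the first square. Iterating Lemma 5 and using (S6) gives

$$\frac{c}{LM}\le60\,\zeta_0^{\,\alpha},\qquad\alpha=\eta^{b}/C_*,$$

where $b>0$ depends only on $H_0$ and $\Omega$. Since $1\le M\le C_*L^2e^{C_*\sqrt N}$, it follows that

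$$\zeta_0\ge e^{-\tau},\qquad\tau=C_*\eta^{-b}(\sqrt N+\log L).$$

Choose $\eta$ so that $\tau=|A|\eta L$, that is,

$$\eta=\Big[C_*\frac{\sqrt N+\log L}{|A|L}\Big]^{\theta},\qquad\theta=\frac1{1+b}.$$

If this $\eta$ exceeds $\eta_0$, we enlarge the constant in (4) so that $\ell$ exceeds the diameter of the box, and (5) is trivial. Otherwise $\eta_0L\ge\eta L=\tau/|A|$ is large, as assumed above.

Take $\Gamma_0$ so small that $|A|<c_3$. Then $a_0>\tau$, so $\zeta_0>e^{-a_0}$. The first square must therefore contain a cell with $\|v_j\|\ge e^{-\tau}M\ge e^{-\tau}$.

Now return to the physical vector $\psi=e^{ik_s\cdot r-A\cdot r_c}v\in\operatorname{Ran}\Pi$, for which $|\psi|=e^{-|A|h}|v|$. The first square lies at depth at most $C_2\eta L$, so $\|\psi\|\ge e^{-(1+C_2)\tau}$. With $\ell=(1+C_2)\eta L$ we obtain

$$\|1_{\{h>\ell+s\}}\psi\|\le e^{-|A|(\ell+s)}\le e^{-|A|s}\|\psi\|.$$

This holds on a subspace of $\operatorname{Ran}\Pi$ of codimension at most $3\epsilon N$. By the min–max principle, at most $3\epsilon N$ eigenvalues of $O=\Pi1_{\{h>\ell+s\}}\Pi$ exceed $e^{-2|A|s}$.

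In a Slater state, the number of atoms in $\{h>\ell+s\}$ has generating function $\det(1+(z-1)O)$. It is thus a sum of independent Bernoulli variables whose means are the eigenvalues of $O$. The count can exceed $3\epsilon N$ only if a variable with mean at most $e^{-2|A|s}$ equals $1$. This has probability at most $Ne^{-2|A|s}$. Replacing $\epsilon$ by $\epsilon/3$ proves part (b), and with it Theorem 1. ∎

### II. Derivation of the real-space Fermi surface

We reduce the density to one-dimensional orthogonal polynomials and then solve the associated Coulomb gas. A Coulomb-gas description of chains appears in Ref. [11].

#### A. Reduction to one dimension

The orbitals of $H_{\rm eff}$ are products of the functions $e^{-Ax}\sin(\pi ix/L)$, $i\ge1$, one for each axis. Let $e_i$ be obtained from these functions by Gram–Schmidt orthogonalization in increasing order of $i$.

The set of occupied index pairs is closed under lowering either index. The products $e_i(x)e_{i'}(y)$ over occupied pairs therefore lie in the occupied subspace, and they form an orthonormal basis of it. The density is exactly

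$$
\sum_{(i,i')\ {\rm occupied}}|e_i(x)|^2|e_{i'}(y)|^2 .\tag{S7}
$$

Put $s=\sin(\pi x/2L)$ and $u=s^2$. The first $N_1$ orbitals span $e^{-Ax}\sin(\pi x/L)$ times the polynomials in $u$ of degree below $N_1$. Hence $\sum_{i\le N_1}|e_i|^2dx$ is the mean density of the ensemble

$$\prod_{i<i'}|u_i-u_{i'}|^2\prod_ie^{-2Lq(u_i)}\sqrt{u_i(1-u_i)}\,du_i,\qquad q=\frac{2A}{\pi}\arcsin s .$$

We use the following result [19]. For a continuous field $N_1q_0$ on an interval and a Jacobi reference measure, the empirical measure of such an ensemble satisfies a large deviation principle at speed $N_1^2$. Its rate function has a unique minimizer, the weighted equilibrium measure.

Take $N_1=\lfloor kL/\pi\rfloor$ and $q_0=\pi q/k$. Replacing $N_1q_0$ by $Lq$ changes the weight by a factor $e^{O(N_1)}$, which does not affect the limit. Therefore $L^{-1}\sum_{i\le N_1}|e_i|^2dx$ converges weakly to a measure $\nu_k$ of mass $k/\pi$. This measure is characterized by Frostman's conditions [19]: the function

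$$q(u)-\int\log|u-u'|\,d\nu_k(u')$$

is constant on the support of $\nu_k$ and is no smaller elsewhere.

#### B. The equilibrium measure

Following Buyarov and Rakhmanov [20], we build $\nu_k$ from arcsine laws. Let $\beta(k)=\tanh(\pi k/2A)$. In the variable $u$, the measure $w(X;k/A)\,dX$ is the arcsine probability law on $[0,\beta(k)^2]$. Up to a constant, its logarithmic potential is

$$g_k(s)=2\operatorname{arccosh}(s/\beta(k))\ \text{ for }s>\beta(k),\qquad g_k(s)=0\ \text{ otherwise}.$$

Since $dk=(2A/\pi)\,d\beta/(1-\beta^2)$,

$$
\frac{d}{ds}\frac1\pi\int_0^\infty g_k(s)\,dk=\frac{4A}{\pi^2}\int_0^s\frac{d\beta}{(1-\beta^2)\sqrt{s^2-\beta^2}}=\frac{2A}{\pi\sqrt{1-s^2}}=\frac{dq}{ds}.
$$

Both $q$ and the integral vanish at $s=0$, so $q=\pi^{-1}\int_0^\infty g_k\,dk$. It follows that $q-\pi^{-1}\int_0^kg_{k'}dk'$ is zero for $s\le\beta(k)$ and positive for $s>\beta(k)$. These are Frostman's conditions, and therefore

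$$
d\nu_k=\frac1\pi\Big[\int_0^kw(X;k'/A)\,dk'\Big]dX .\tag{S8}
$$

Taking differences and products of (S8) evaluates the limit of (S7) when the wave vectors run over a rectangle. All terms in (S7) are nonnegative and have unit mass. Approximating $\mathcal F$ from inside and outside by unions of rectangles thus proves (7).

The function $w(X;\kappa)$ is positive exactly when $\kappa>(2/\pi)\operatorname{artanh}\sin(\pi X/2)$. This gives (8) and completes the proof of Theorem 2. ∎

As a check, the 1D density in (S8) at $k=k_F$ integrates to

$$\frac{2A}{\pi^2}\operatorname{artanh}\frac{\sqrt{\beta^2-s^2}}{\beta\sqrt{1-s^2}},\qquad\beta=\beta(k_F).$$

For $k_F\gg A$ this becomes $k_F/\pi-(2A/\pi^2)\ln\tan(\pi X/2)$, which is the noninteracting case of the bosonization result of Ref. [10].
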